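\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theorem\makeatother

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbL}{\mathbb L}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\cy}[1]{\bbZ/{#1}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wK}{\widetilde K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wh}{Wh}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of a classification of $4$-manifolds]
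{A short proof of the classification of $4$-manifolds with geometrically
$2$-dimensional fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Hambleton, Kreck and Teichner classified closed oriented $4$-manifolds up to
$s$-cobordism when the fundamental group is geometrically $2$-dimensional and
satisfies certain conditions in $K$- and $L$-theory. We give a short proof that
computes no bordism groups. A homotopy equivalence is constructed directly, by
translating the fibres of the Postnikov $2$-stage over the $2$-cells of
$K(\pi,1)$, and classical surgery does the rest. The argument also shows exactly
which isometries of the equivariant intersection form are realized.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we reprove the classification theorem of Hambleton, Kreck and
Teichner \cite[Theorem C]{HKT} by an elementary construction of homotopy
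equivalences, followed by classical surgery. The theorem concerns fundamental
groups $\pi$ that are \emph{geometrically $2$-dimensional}, meaning that some
finite complex $K$ of dimension at most $2$ is a $K(\pi,1)$. Its main application
is to the solvable Baumslag-Solitar groups
$$B(k)=\la a,b \mid aba^{-1}=b^k\ra,\qquad k\in\bbZ .$$

All our $4$-manifolds are topological, closed, connected, oriented and based, and
homotopy equivalences between them preserve the orientation. Let $M$ have
fundamental group $\pi$ and classifying map $u\colon M\to K$, and put
$\La=\bbZ\pi$. Dual modules $L^*=\Hom_\La(L,\La)$ and cohomology groups with
$\La$ coefficients are made into left modules by the involution $\bar g=g^{-1}$.
The \emph{equivariant intersection form} is the hermitian form on
$\pi_2(M)=H_2(M;\La)$ given by
\begin{equation}\label{eq:form}
s_M(y,\,\xi\cap[M])=\xi(y),\qquad y\in\pi_2(M),\quad \xi\in H^2(M;\La).
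\end{equation}
Dividing by the radical $R(s_M)$ gives the \emph{reduced form} on
$\pi_2(M)^\dag=\pi_2(M)/R(s_M)$. An \emph{isometry} $(\alpha,\beta)$ from $M$ to
$N$ consists of isomorphisms on $\pi_1$ and $\pi_2$ that respect the module
structures and the forms. It induces an isometry $(\alpha,\beta^\dag)$ of the
reduced forms. We always use $\alpha$ to identify the two fundamental groups.

The manifold $M$ has type (I) if $w_2(\widetilde M)\neq0$. Otherwise
$w_2(M)=u^*w$ for a unique $w\in H^2(\pi;\cy2)$, and the type is (II) or (III)
according as $w$ is zero or not. We call $\alpha$ an \emph{isomorphism of
$w_2$-types} if both manifolds have type (I), or if neither does and their
classes $w$ correspond under $\alpha$. The Kirby-Siebenmann invariant is denoted
by $KS(M)$.

\begin{thma}[{\cite[Theorem A]{HKT}}]
Let $M$ and $N$ be $4$-manifolds with fundamental group $B(k)$, of the same type,
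and with $KS(M)=KS(N)$. Then every isometry of their reduced forms is induced by
a homeomorphism.
\end{thma}

Our proof keeps track of two pieces of structure on $\pi_2(M)$:
$$r_M\colon H^2(\pi;\La)\to\pi_2(M),\quad r_M(v)=u^*v\cap[M],
\qquad\text{and}\qquad \chi_M=w_2(M)\cap[M].$$
We will see that $r_M$ is an isomorphism onto the radical, and that the
\emph{characteristic element} $\chi_M$ lies in the subgroup
$\cy2\otimes_\La\pi_2(M)$ of $H_2(M;\cy2)$.

\begin{definition}
An isometry $(\alpha,\beta)$ from $M$ to $N$ is \emph{admissible} if
$\beta\circ r_M=r_N$ and $\beta(\chi_M)=\chi_N$.
\end{definition}

\begin{thmb}
Let $M$ and $N$ be $4$-manifolds with geometrically $2$-dimensional fundamental
group. An isometry from $M$ to $N$ is induced by a homotopy equivalence if and
only if it is admissible.
\end{thmb}

To pass from homotopy equivalences to $s$-cobordisms we need the hypotheses of
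\cite{HKT}.

\begin{definition}
The group $\pi$ has \emph{properties \textup{(W-AA)}} if $\wh(\pi)=0$, the
assembly map $A_4\colon H_4(\pi;\bbL_0)\to L_4(\bbZ\pi)$ is injective, and the
assembly map $A_5\colon H_5(\pi;\bbL_0)\to L_5(\bbZ\pi)$ is surjective.
\end{definition}

\begin{thmc}
Let $M$ and $N$ be $4$-manifolds with $KS(M)=KS(N)$, whose fundamental group is
geometrically $2$-dimensional and has properties \textup{(W-AA)}.
\begin{enumerate}
\item Every isometry $(\alpha,\beta^\dag)$ of the reduced forms, with $\alpha$ an
isomorphism of $w_2$-types, is induced by an $s$-cobordism from $M$ to $N$.
\item An isometry $(\alpha,\beta)$ of the equivariant intersection forms is
induced by an $s$-cobordism if and only if it is admissible.
\end{enumerate}
\end{thmc}

\begin{remark}
Part (1) is \cite[Theorem C]{HKT}. There an isometry $(\alpha,\beta)$ is
``realized'' in the sense that the $s$-cobordism induces $\alpha$ and
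$\beta^\dag$; see \cite[Theorem 2.6]{HKT}. One cannot always prescribe $\beta$
itself. For example, the isometry $(\id,-1)$ of $(T^2\times S^2)\#\CP^2$ acts
nontrivially on the radical $\bbZ$, so it is not admissible. Part (2) says when
$\beta$ can be prescribed. The existence theorem \cite[Theorem B]{HKT} is a
separate result and is not treated here.
\end{remark}

The original proof avoids the homotopy classification by using Kreck's modified
surgery \cite{Kreck}. It computes the bordism groups of the normal $1$-type and
of a reduced normal $2$-type, and identifies one bordism invariant with a surgery
obstruction by way of minimal models and stable classification. One step of that
proof is reproved in \cite{HKPR}. Hegenbarth, Pamuk and Repov\v s \cite{HPR}
treat types (I) and (II) in cohomological dimension $2$, using results of
Hillman, a braid of self-equivalence groups, and modified surgery. We use no
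modified surgery, stable classification, minimal models or spectral sequences,
and no result of \cite{HKT}.

The closest earlier work is that of Hillman \cite{Hillman}. He also studies the
image of the fundamental class in the Postnikov $2$-stage, using Whitehead's
functor $\Gamma$, transvections of $\pi_2$, and the self-equivalences given by
$H^2(\pi;\pi_2)$. These self-equivalences occur in \cite[Lemma 2.12]{HKT} as
well. Hillman obtains a homotopy classification for special classes of groups,
and for one-ended groups under a $2$-torsion hypothesis on the coinvariants of
$\Gamma(H^2(\pi;\La))$. The new point here is Proposition~\ref{prop:move}, which
computes the effect of the self-equivalences exactly, one $2$-cell at a time. What
they cannot remove is detected by the intersection form and the Wu formula, so no
torsion hypothesis is needed. Lemmas~\ref{lem:proj}, \ref{lem:triple} and
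\ref{lem:gamma} are known, and we include their short proofs. The surgery
argument is also known; we follow Kirby and Taylor \cite{KT} and Kasprowski and
Land \cite[\S3]{KL}.

Section~\ref{sec:strategy} reduces Theorem C to Theorem B and a lifting lemma for
isometries. That lemma is proved in Section~\ref{sec:radical}, and Theorem B in
Section~\ref{sec:class}. Theorem A is deduced in Section~\ref{sec:BS}.

\section{The strategy: Admissible isometries and surgery}\label{sec:strategy}

Fix a finite aspherical complex $K$ of dimension at most $2$, with one vertex and
with fundamental group $\pi$. For a connected complex $X$ with fundamental group
$\pi$, the classifying map $u\colon X\to K$ gives a $2$-connected pair $(K,X)$
with $\pi_3(K,X)=\pi_2(X)$. As $K$ has no $3$-cells, the long exact sequences of
this pair give, for any $\La$-module $L$, exact sequences
\begin{gather}
0\to H^2(\pi;L)\xrightarrow{u^*}H^2(X;L)\to\Hom_\La(\pi_2(X),L)\to0,
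\label{eq:coh}\\
0\to\cy2\otimes_\La\pi_2(X)\to H_2(X;\cy2)\xrightarrow{u_*}H_2(\pi;\cy2)\to0.
\label{eq:hom}
\end{gather}
We write $[x]\in H_2(X;\cy2)$ for the class of $x\in\pi_2(X)$.

We next recall some standard facts from the surgery theory of $4$-manifolds,
which are surveyed in \cite{KT}. A homotopy equivalence $f\colon M\to N$ has a
normal invariant in
$$[N,G/TOP]\cong H^4(N;\bbZ)\oplus H^2(N;\cy2).$$
The first coordinate is $(\sign M-\sign N)/8=0$. Let $n(f)\in H_2(N;\cy2)$ be the
Poincar\'e dual of the second. Since $K$ is $2$-dimensional,
$H_4(\pi;\bbL_0)=H_0(\pi;\bbZ)\oplus H_2(\pi;\cy2)$ and
$H_5(\pi;\bbL_0)=H_1(\pi;\bbZ)$.
\begin{itemize}
\item[(S1)] The map $f$ is normally bordant to $\id_N$ if and only if $n(f)=0$.
If $g$ is a self-equivalence of $N$, then $n(gf)=n(g)+g_*n(f)$
(\cite[\S2]{KT}, \cite{Ranicki}).
\item[(S2)] The surgery obstruction of $f$ equals $A_4(0,u_*n(f))$
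(\cite[\S3]{KT}, \cite[Proposition 3.6]{Davis}).
\item[(S3)] $KS(M)-KS(N)=\la w_2(N),n(f)\ra$
(\cite[p.~329]{KS}, \cite[\S2]{KT}).
\item[(S4)] If $x\in\pi_2(N)$ and $\la w_2(N),[x]\ra=0$, then the Novikov pinch
map
$$g_x\colon N\longrightarrow N\vee S^4\xrightarrow{\ \id\vee\,x\circ\eta^2\ }N$$
has $n(g_x)=[x]$ (\cite[Theorem 5.1]{CH}, \cite[Theorem 18]{KT}). This
self-equivalence induces the identity on $\pi_1$, on $\pi_2$ and on homology.
\item[(S5)] For normal maps to $N\times I$ that are the identity on the boundary,
the surgery obstruction is the composite
$$H_1(N;\bbZ)\oplus H_3(N;\cy2)\twoheadrightarrow H_1(\pi;\bbZ)
\xrightarrow{A_5}L_5(\bbZ\pi)$$
(\cite[\S3]{KT}).
\end{itemize}

\begin{proposition}\label{prop:surgery}
Suppose that $\pi$ has properties \textup{(W-AA)} and that $KS(M)=KS(N)$. For any
homotopy equivalence $f\colon M\to N$ there is an $s$-cobordism from $M$ to $N$
inducing the same maps as $f$ on $\pi_1$ and $\pi_2$.
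\end{proposition}

\begin{proof}
The surgery obstruction of $f$ is zero and $A_4$ is injective, so $u_*n(f)=0$ by
(S2). By \eqref{eq:hom}, $n(f)=[x]$ for some $x\in\pi_2(N)$, and
$\la w_2(N),[x]\ra=0$ by (S3). Hence $n(g_xf)=[x]+[x]=0$ by (S1) and (S4), and
there is a normal bordism from $g_xf$ to $\id_N$. Since $A_5$ is onto, (S5)
allows us to cancel its surgery obstruction by stacking on it a normal map to
$N\times I$. Five-dimensional surgery relative to the boundary
(\cite{WallBook}, \cite[Theorem 2]{KT}) now produces an $h$-cobordism inducing
$g_xf$. It is an $s$-cobordism because $\wh(\pi)=0$.
\end{proof}

\begin{proof}[The proof of Theorem C]
Part (2) follows from Theorem B and Proposition~\ref{prop:surgery}. Part (1)
follows from part (2), because $\beta^\dag$ lifts to an admissible isometry by
Lemma~\ref{lem:lift} below.
\end{proof}

\section{The radical and the characteristic element}\label{sec:radical}

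From now on we use only homotopy theory. We replace each $4$-manifold $M$ by a
homotopy equivalent finite complex $M'\cup e^4$ with $\dim M'\le3$
(\cite[Essay III]{KS}, \cite[Theorem 2.4]{Wall}). For the next lemma compare
\cite[Corollaries 3.2 and 4.4]{HKT} and \cite{Hillman}.

\begin{lemma}\label{lem:proj}
The map $r_M$ is an isomorphism onto $R(s_M)$. The module $\pi_2(M)^\dag$ is
finitely generated and projective, and the reduced form is non-singular.
\end{lemma}

\begin{proof}
By Poincar\'e duality, \eqref{eq:coh} with $L=\La$ becomes
$$0\to H^2(\pi;\La)\xrightarrow{r_M}\pi_2(M)\to\pi_2(M)^*\to0,$$
and the surjection is the adjoint of $s_M$. So it remains to show that
$\pi_2(M)^*$ is finitely generated and projective.

Let $C_*$ be the cellular chain complex of $\widetilde M$, and let
$Z_2\subset C_2$ be the cycles. Since $\bbZ$ has projective dimension at most $2$
over $\La$, the module $C_2/Z_2=\ker(C_1\to C_0)$ is projective. Thus $Z_2$ is a
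summand of $C_2$. Dualize the presentation $C_3\to Z_2\to\pi_2(M)\to0$, and use
$H^3(M;\La)=0$ and $H^4(M;\La)\cong\bbZ$, to get an exact sequence
$$0\to\pi_2(M)^*\to Z_2^*\to C_3^*\to C_4^*\to\bbZ\to0 .$$
For the same reason as before, $\ker(C_3^*\to C_4^*)$ is projective. Hence
$\pi_2(M)^*$ is a summand of $Z_2^*$.
\end{proof}

The Wu formula says that
\begin{equation}\label{eq:wu}
\la a^2,[M]\ra=\la a,\chi_M\ra\qquad\text{for all } a\in H^2(M;\cy2).
\end{equation}
Classes pulled back from $K$ have square zero, so $u_*\chi_M=0$. By
\eqref{eq:hom}, $\chi_M$ lies in $\cy2\otimes_\La\pi_2(M)$, as claimed in the
Introduction.

\begin{lemma}\label{lem:lift}
If $\alpha$ is an isomorphism of $w_2$-types, then every isometry
$(\alpha,\beta^\dag)$ of reduced forms lifts to an admissible isometry.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proj} the radicals are direct summands. So $\beta^\dag$ lifts
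to an isomorphism $\beta\colon\pi_2(M)\to\pi_2(N)$ with $\beta\circ r_M=r_N$. Any
such lift is an isometry.

Suppose that $w_2(M)$ and $w_2(N)$ are pulled back from the same
$w\in H^2(\pi;\cy2)$. As $K$ is $2$-dimensional, $w$ lifts to some
$v\in H^2(\pi;\La)$. Then $\chi_M=[r_M(v)]$ and $\chi_N=[r_N(v)]$, so $\beta$ is
admissible.

Suppose instead that the manifolds have type (I). The mod $2$ intersection number
$[x]\cdot[y]$ is the mod $2$ augmentation of $s_M(x,y)$, and
$\chi_M\cdot[y]=[y]\cdot[y]$. The same holds in $N$. Therefore
$\beta(\chi_M)-\chi_N$ is orthogonal to all of $\cy2\otimes_\La\pi_2(N)$. A
non-singular form on a finitely generated projective module stays non-singular
after applying $\cy2\otimes_\La-$. Hence $\beta(\chi_M)-\chi_N=[r]$ for some
$r\in R(s_N)$. Since $M$ has type (I), there is $y\in\pi_2(M)$ with
$\chi_M\cdot[y]=1$. The map
$$x\longmapsto\beta(x)-s_M(x,y)\,r$$
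is another lift of $\beta^\dag$. It agrees with $\beta$ on the radical, and it
sends $\chi_M$ to $\chi_N$.
\end{proof}

\section{Detecting the fundamental class}\label{sec:class}

We will prove Theorem B by comparing fundamental classes in the Postnikov
$2$-stage. That this suffices is due to Hambleton and Kreck
\cite[Theorem 1.1]{HK} and Baues and Bleile \cite{BB}.

\begin{lemma}\label{lem:triple}
Let $c_M\colon M\to P$ and $c_N\colon N\to P$ induce isomorphisms on $\pi_1$ and
$\pi_2$, where $\pi_3(P)=0$. If $(c_M)_*[M]=(c_N)_*[N]$, then there is a homotopy
equivalence $f\colon M\to N$ with $c_Nf\simeq c_M$.
\end{lemma}

\begin{proof}
Make $c_N$ an inclusion. The pair $(P,N')$ is $3$-connected, so we may deform
$c_M$ until $c_M(M')\subset N'$. The oriented top cells of $M$ and $N$ then define
elements $o_M,o_N$ of $G=\pi_4(P,N')$. By hypothesis, these have the same image in
$H_4(P,N';\bbZ)=\bbZ\otimes_\La G$.

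Now $o_M\in G=C^4(M;G)$ is the obstruction cocycle for compressing $c_M$ into
$N'$, and $H^4(M;G)=\bbZ\otimes_\La G$ by Poincar\'e duality. Thus $o_M$ and $o_N$
are cohomologous, and by changing the deformation on the $3$-cells we can arrange
that $o_M=o_N$. Then $c_M$ is homotopic to a map $f\colon(M,M')\to(N,N')$ of
degree one. This map is an isomorphism on $\pi_1$ and $\pi_2$, hence on
$H^0(-;\La)$ and $H^1(-;\La)$, and so by duality on $H_4(-;\La)$ and
$H_3(-;\La)$. Whitehead's theorem completes the proof.
\end{proof}

For a $\La$-module $\Pi$, let $F$ be the usual model of $K(\Pi,2)$ as a
topological abelian group, on which $\pi$ acts by automorphisms. Form the bundle
$$F\xrightarrow{\ i\ }P=\wK\times_\pi F\xrightarrow{\ u\ }K .$$
By \cite{Whitehead}, $H_3(F;\bbZ)=0$ and $H_4(F;\bbZ)=\Gamma(\Pi)$, the target of
the universal quadratic map $\gamma$ on $\Pi$. Here \emph{quadratic} means that
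$\gamma(-y)=\gamma(y)$ and that
$$x\cdot y:=\gamma(x+y)-\gamma(x)-\gamma(y)$$
is bilinear. Explicitly, $\gamma(y)$ is the image of $[\CP^2]$ under a map
$\CP^2\to F$ that represents $y$ on $\CP^1$. The diagonal of $\CP^2$ shows that
$x\cdot y$ is the Pontryagin product of $x,y\in\Pi=H_2(F;\bbZ)$. The map $i_*$ is
$\pi$-invariant, so it factors through $\bbZ\otimes_\La\Gamma(\Pi)$. Pulling back
to $\CP^2$ gives
\begin{equation}\label{eq:cp2}
\xi\cap i_*\gamma(y)=\overline{\xi(y)}\,y,\qquad
\la a^2,i_*\gamma(y)\ra=a(y),
\end{equation}
for $\xi\in H^2(P;\La)$ and $a\in H^2(P;\cy2)$.

The next result is the main step. For $z\in H_4(P;\bbZ)$, define
$r_z\colon H^2(\pi;\La)\to\Pi$ by $r_z(v)=u^*v\cap z$. Let
$D_z\subset H_4(P;\bbZ)$ be the subgroup generated by the classes $i_*(x\cdot y)$
with $x$ in the image of $r_z$ and $y\in\Pi$.

\begin{proposition}\label{prop:move}
Let $z\in H_4(P;\bbZ)$.
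\begin{enumerate}
\item If $r_z=0$, then $z\in i_*\Gamma(\Pi)$.
\item For every $d\in D_z$ there is a homeomorphism $h$ of $P$, inducing the
identity on $\pi_1$ and $\pi_2$, with $h_*z=z+d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P^1$ be the part of $P$ over the $1$-skeleton $K^1$. For each $2$-cell $e$ of
$K$, choose a lift $\tilde e\colon D^2\to\wK$ of its characteristic map. Then $P$
is obtained from $P^1$ by attaching copies of $D^2\times F$, with characteristic
maps $j_e(p,b)=[\tilde e(p),b]$. Each $j_e$ is homotopic to $i\circ\pr_F$. By
excision, $H_4(P^1,F)$ is a sum of copies of $H_3(F)=0$, and
$H_4(P,P^1)=\bigoplus_eH_2(F)$. Write the image of $z$ in the latter group as
$$\sum_e\,(j_e)_*\big([D^2]\times x_e\big),\qquad x_e\in\Pi .$$
If $e^*\in H^2(K,K^1;\La)$ is the cochain dual to $\tilde e$, then capping with
$u^*e^*$ gives $r_z(e^*)=x_e$. Since the $e^*$ generate $H^2(\pi;\La)$, the $x_e$
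generate the image of $r_z$. In particular, if $r_z=0$ then $z$ comes from
$H_4(P^1)$, and hence from $H_4(F)$. This proves (1).

For (2), use bilinearity and the relation $i_*(gx\cdot y)=i_*(x\cdot g^{-1}y)$ to
write $d=\sum_ei_*(x_e\cdot y_e)$. Represent $y_e\in\Pi$ by a map
$y_e\colon(D^2,S^1)\to(F,0)$, and translate the fibres over $e$ by setting
$$h_e\colon D^2\times F\to D^2\times F,\qquad h_e(p,b)=(p,\;y_e(p)+b).$$
Each $h_e$ is the identity on $S^1\times F$. So the $h_e$ and the identity of
$P^1$ define a homeomorphism $h$ of $P$. It covers $\id_K$ and fixes the fibre
$F$, so it induces the identity on $\pi_1$ and $\pi_2$.

Represent $z$ by a singular cycle $\zeta+\sum_ej_e(\delta\times b_e)$, where
$\zeta$ is a chain in $P^1$, $\delta$ is a fundamental chain for $(D^2,S^1)$, and
$b_e$ is a cycle in $F$ representing $x_e$. Then $h_*z-z$ is represented by
$$\sum_ej_e\big(h_e(\delta\times b_e)-\delta\times b_e\big).$$
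Each bracket is a cycle in $D^2\times F$. Its projection to $F$ is the Pontryagin
product of $y_e(\delta)-0(\delta)$ with $b_e$, where $0$ is the constant map. The
cycle $y_e(\delta)-0(\delta)$ represents $y_e$, so
$h_*z-z=\sum_ei_*(y_e\cdot x_e)=d$.
\end{proof}

We need one more algebraic fact; compare \cite[\S2]{Hillman} and
\cite[Lemma 5.15]{HKT}. For a $\La$-module $A$, the universal property of $\gamma$
gives a homomorphism
$$\Phi\colon\bbZ\otimes_\La\Gamma(A)\to\Hom_\bbZ(A^*,A),\qquad
\Phi(\gamma(y))(\phi)=\overline{\phi(y)}\,y .$$

\begin{lemma}\label{lem:gamma}
If $A$ is finitely generated and projective, then $\Phi$ is injective.
\end{lemma}

\begin{proof}
By naturality the property passes to direct summands, so assume that $A$ is free
with basis $e_1,\dots,e_n$. Then $\bbZ\otimes_\La\Gamma(A)$ is generated by the
$\gamma(e_j)$ and the $e_j\cdot ge_k$ with $g\in\pi$ and $ge_k\ne e_j$. We keep
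only one of the equal generators $e_j\cdot ge_k$ and $e_k\cdot g^{-1}e_j$. On the
dual basis of $A^*$, the images of these generators have matrices
$$E_{jj}\qquad\text{and}\qquad gE_{jk}+g^{-1}E_{kj},$$
where the $E_{jk}$ are the matrix units. These are nonzero and have pairwise
disjoint supports in the $\bbZ$-basis $\{gE_{jk}\}$ of the matrix ring. So they
are linearly independent.
\end{proof}

\begin{proof}[The proof of Theorem B]
A homotopy equivalence induces an admissible isometry, by naturality of cap
products and homotopy invariance of $w_2$.

Conversely, let $(\alpha,\beta)$ be admissible. Use $\beta$ to identify
$\pi_2(M)$ and $\pi_2(N)$ with a single module $\Pi$, with form $s$ and radical
$R$. By Lemma~\ref{lem:proj} we can write $\Pi=R\oplus A$ with $A$ finitely
generated and projective. Let $\pr\colon\Pi\to A$ be the projection. The first
$k$-invariants lie in $H^3(\pi;\Pi)=0$, so there are maps $c_M\colon M\to P$ and
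$c_N\colon N\to P$ inducing the identity on $\pi$ and on $\Pi$. Put
$$z=(c_M)_*[M],\qquad t=(c_N)_*[N]-z,\qquad D=D_z .$$
Since $r_z=r_M$, the group $D$ is generated by the $i_*(x\cdot y)$ with $x\in R$
and $y\in\Pi$. It suffices to show that $t\in D$. Indeed,
Proposition~\ref{prop:move}(2) then gives $h$ with $(hc_M)_*[M]=(c_N)_*[N]$, and
Lemma~\ref{lem:triple} gives a homotopy equivalence inducing $(\alpha,\beta)$.

We have $r_t=r_N-r_M=0$, so $t\in i_*\Gamma(\Pi)$ by
Proposition~\ref{prop:move}(1). The map
$$q\colon R\to H_4(P;\bbZ)/D,\qquad q(r)=i_*\gamma(r),$$
is additive by the definition of $D$. It is $\pi$-invariant and satisfies
$q(-r)=q(r)$, so it factors through $\cy2\otimes_\La R$. Now $\Gamma(\Pi)$ is
generated by the elements $\gamma(x+y)=\gamma(x)+x\cdot y+\gamma(y)$ with $x\in R$
and $y\in A$. Hence
$$t=i_*\tau+i_*\gamma(r)+d\qquad\text{for some }\ \tau\in\Gamma(A),\ r\in R,\
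d\in D .$$

\emph{The intersection form shows that $i_*\tau=0$.} Given $\phi\in A^*$, use
\eqref{eq:coh} to choose $\xi\in H^2(P;\La)$ that evaluates to $\phi\circ\pr$ on
$\Pi$. Applying \eqref{eq:form} in $N$ and in $M$ gives
$$s(y,\xi\cap t)=\xi(y)-\xi(y)=0\qquad\text{for all }y\in\Pi,$$
so $\xi\cap t\in R$. By \eqref{eq:cp2}, the homomorphism $\pr(\xi\cap-)$ vanishes
on $i_*\gamma(r)$ and on $D$, and it sends $i_*\tau$ to $\Phi(\tau)(\phi)$. Thus
$\Phi(\tau)=0$, and $i_*\tau=0$ by Lemma~\ref{lem:gamma}.

\emph{The Wu formula shows that $q(r)=0$.} Admissibility gives
$(c_M)_*\chi_M=(c_N)_*\chi_N$. So \eqref{eq:wu} implies that $\la a^2,t\ra=0$ for
all $a\in H^2(P;\cy2)$. By \eqref{eq:cp2}, $\la a^2,i_*\gamma(y)\ra=a(y)$ is
additive in $y$, so $a^2$ vanishes on $D$. Hence $a(r)=\la a^2,t\ra=0$. Every
$\La$-homomorphism $R\to\cy2$ extends to $\Pi$, and so comes from some $a$ by
\eqref{eq:coh}. Therefore $r$ is zero in $\cy2\otimes_\La R$, and $q(r)=0$.

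It follows that $t\in D$.
\end{proof}

\section{Baumslag-Solitar groups}\label{sec:BS}

\begin{proof}[The proof of Theorem A]
The relator of $B(k)$ is not a proper power, so the presentation complex is
aspherical \cite{LS}. It has one $2$-cell, so $H^2(B(k);\cy2)$ has order at most
two. Hence, for manifolds of the same type, every isomorphism of fundamental
groups is an isomorphism of $w_2$-types.

Solvable groups satisfy the Farrell-Jones conjectures in $K$- and $L$-theory
\cite{Wegner}. For a group with a classifying space of dimension at most $4$,
these conjectures imply properties (W-AA) \cite[\S2]{KL}. Theorem~C therefore
provides an $s$-cobordism inducing the given isometry. It is a product, because
the topological $s$-cobordism theorem holds for $4$-manifolds with solvable
fundamental group \cite{Freedman,FQ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} H.-J.~Baues and B.~Bleile, \emph{Poincar\'e duality complexes in
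dimension four}, Algebr. Geom. Topol. \textbf{8} (2008), 2355--2389.

\bibitem{CH} T.~D.~Cochran and N.~Habegger, \emph{On the homotopy theory of simply
connected four manifolds}, Topology \textbf{29} (1990), 419--440.

\bibitem{Davis} J.~F.~Davis, \emph{The Borel/Novikov conjectures and stable
diffeomorphisms of $4$-manifolds}, Geometry and topology of manifolds, Fields
Inst. Commun., vol.~47, Amer. Math. Soc., 2005, pp.~63--76.

\bibitem{Freedman} M.~H.~Freedman, \emph{The disk theorem for four-dimensional
manifolds}, Proc. ICM (Warsaw, 1983), PWN, 1984, pp.~647--663.

\bibitem{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds},
Princeton Math. Ser., vol.~39, Princeton Univ. Press, 1990.

\bibitem{HK} I.~Hambleton and M.~Kreck, \emph{On the classification of topological
$4$-manifolds with finite fundamental group}, Math. Ann. \textbf{280} (1988),
85--104.

\bibitem{HKT} I.~Hambleton, M.~Kreck, and P.~Teichner, \emph{Topological
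$4$-manifolds with geometrically two-dimensional fundamental groups}, J. Topol.
Anal. \textbf{1} (2009), 123--151; arXiv:0802.0995.

\bibitem{HPR} F.~Hegenbarth, M.~Pamuk, and D.~Repov\v s, \emph{$s$-Cobordism
classification of $4$-manifolds through the group of homotopy self-equivalences},
arXiv:1501.01128.

\bibitem{Hillman} J.~A.~Hillman, \emph{$PD_4$-complexes and $2$-dimensional
duality groups}, arXiv:1303.5486.

\bibitem{HKPR} J.~A.~Hillman, D.~Kasprowski, M.~Powell, and A.~Ray, \emph{Homotopy
classification of $4$-manifolds with $3$-manifold fundamental group},
arXiv:2508.07504.

\bibitem{KL} D.~Kasprowski and M.~Land, \emph{Topological $4$-manifolds with
$4$-dimensional fundamental group}, Glasg. Math. J. \textbf{64} (2022);
arXiv:2007.03399.

\bibitem{KS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on
topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud.,
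vol.~88, Princeton Univ. Press, 1977.

\bibitem{KT} R.~C.~Kirby and L.~R.~Taylor, \emph{A survey of $4$-manifolds through
the eyes of surgery}, Surveys on surgery theory, Vol.~2, Ann. of Math. Stud.,
vol.~149, Princeton Univ. Press, 2001, pp.~387--421.

\bibitem{Kreck} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. (2)
\textbf{149} (1999), 707--754.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory},
Springer, 1977.

\bibitem{Ranicki} A.~Ranicki, \emph{A composition formula for manifold
structures}, Pure Appl. Math. Q. \textbf{5} (2009), 701--727.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Poincar\'e complexes.~I}, Ann. of Math. (2)
\textbf{86} (1967), 213--245.

\bibitem{WallBook} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed.,
Amer. Math. Soc., 1999.

\bibitem{Wegner} C.~Wegner, \emph{The Farrell-Jones conjecture for virtually
solvable groups}, J. Topol. \textbf{8} (2015), 975--1016.

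\bibitem{Whitehead} J.~H.~C.~Whitehead, \emph{A certain exact sequence}, Ann. of
Math. (2) \textbf{52} (1950), 51--110.

\end{thebibliography}

\end{document}
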